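\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand*{\hh}{\mathcal{H}}
\newcommand*{\kk}{\mathcal{K}}
\newcommand*{\rbb}{\mathbb{R}}
\newcommand*{\borel}{\mathfrak{B}}
\newcommand*{\ogr}{\boldsymbol{B}}
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}

\begin{document}

\title[The two-moment characterization of spectral measures]
{A short proof of the two-moment characterization of spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pietrzycki and Stochel answered the following question. {\em For which
$p<q$ must a compactly supported semispectral measure on the real line be
spectral if its moments of orders $p$ and $q$ are the corresponding powers
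of one selfadjoint operator?} This happens exactly when $p$ is odd and $q$
is even. We give a short proof, in which the decisive step is the
expansion of a single square. It needs no equality case of an operator
inequality, no partition of the spectrum and no distinction between
$2p\Le q$ and $2p>q$. The version for positive maps on $C^*$-algebras and
the counterexamples for the other exponents are proved as well.
\end{abstract}

\maketitle

\section{Introduction}
Let $\ogr(\hh)$ be the algebra of bounded operators on a complex Hilbert
space $\hh$, and let $\borel(X)$ be the Borel $\sigma$-algebra of a closed
set $X\subseteq\rbb$. A map $F\colon\borel(X)\to\ogr(\hh)$ is called
\begin{itemize}
\item a {\em semispectral measure} if $F(X)=I$ and
$\langle F(\cdot)h,h\rangle$ is a positive measure for each $h\in\hh$,
\item a {\em spectral measure} if, in addition, its values are orthogonal
projections.
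\end{itemize}
Both serve as models of quantum observables, and Kiukas, Lahti and Ylinen
\cite{KLY06} asked how to recognize the second kind among the first. When
$F$ has compact support, it is natural to look for an answer in terms of
the {\em operator moments}
\begin{equation*}
M_n=\int_{\rbb}x^nF(\D x),\quad n=0,1,2,\ldots,
\end{equation*}
where the integrals are understood weakly. It has long been known that
$M_2=M_1^2$ forces $F$ to be spectral (see \cite{KdM87,KLY06}). Pietrzycki
and Stochel asked in \cite{PS21} which other pairs of moments can be used,
and they settled the problem in \cite{PS23}. Their main result consists of
the equivalence of (i), (ii) and (iii) below. Condition (iv) is the one
that our proof uses.

\begin{theorem}[{cf.\ \cite[Theorem~1.7]{PS23}}]\label{main}
Fix an odd integer $p\Ge1$ and an even integer $q>p$. For a selfadjoint
$T\in\ogr(\hh)$ and a compactly supported semispectral measure
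$F\colon\borel(\rbb)\to\ogr(\hh)$, the following are equivalent{\em :}
\begin{enumerate}
\item[(i)] $F$ is the spectral measure of $T$,
\item[(ii)] $M_n=T^n$ for every integer $n\Ge0$,
\item[(iii)] $M_p=T^p$ and $M_q=T^q$,
\item[(iv)] $M_p=T^p$ and $M_q\Le T^q$.
\end{enumerate}
\end{theorem}

The theorem has a counterpart for positive maps.

\begin{theorem}[{\cite[Theorem~1.8]{PS23}}]\label{alg}
Let $p,q$ be as in Theorem~{\em\ref{main}}. For a unital positive linear
map $\varPhi\colon\mathcal A\to\mathcal B$ between unital $C^*$-algebras
and a selfadjoint $a\in\mathcal A$, the following are equivalent{\em :}
\begin{enumerate}
\item[(i)] $\varPhi$ is multiplicative on the algebra of polynomials in $a$,
\item[(ii)] $\varPhi(a^p)=b^p$ and $\varPhi(a^q)=b^q$ for some selfadjoint
$b\in\mathcal B$.
\end{enumerate}
The element $b$ in {\em (ii)} is necessarily $\varPhi(a)$.
\end{theorem}

All other pairs of exponents fail, already for scalar measures.

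\begin{theorem}[{\cite[Theorems~1.9 and~5.2]{PS23}}]\label{neg}
Let $p\Le q$ be positive integers such that $p$ is even or $q$ is odd, and
let $\tau\in\rbb\setminus\{0\}$. Then some probability measure $\mu$ on
$\rbb$ whose support has exactly two points satisfies
$\int x^n\mu(\D x)=\tau^n$ for $n=p,q$. Thus, on any $\hh\neq\{0\}$, the
operator $T=\tau I$ and the non-spectral measure $F=\mu(\cdot)I$ satisfy
$M_p=T^p$ and $M_q=T^q$.
\end{theorem}

We know of two earlier routes to Theorem~\ref{main}. The proof in
\cite{PS23} dilates $F$ to the spectral measure of a selfadjoint operator
$S$ and then splits into two cases. If $2p\Le q$, it combines Hansen's
inequality \cite{Han80} with the equality case of Kadison's inequality. If
$2p>q$, it uses the Lieb--Ruskai inequality \cite{LR74} and Uchiyama's
description of equality in Hansen's inequality \cite{Uch93} to return to
the first case. The same tools give the extension to normal operators in
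\cite{PS24}.

The second route is to apply a theorem of Brown
\cite[Corollary~2.7]{Br16} to $S^p$ and the strictly convex function
$|x|^{q/p}$. (The possibility of assuming only an inequality, as in (iv),
is noted in \cite[Remarks~2.6(iv)]{Br16}.) Brown's theorem covers all
strictly convex continuous functions. It is proved by cutting the spectrum
into small intervals, estimating a compression on each of them and adding
up the errors. Pietrzycki's recent theorem on convex functions of two
variables \cite{Pi26} also rests on subdividing the spectrum.

Our proof starts from the same dilation $M_n=V^*S^nV$ as \cite{PS23}. Write
$p=2k+1$ and compare the vectors
\begin{equation*}
S^{k+1}Vh\quad\text{and}\quad S^kVTh .
\end{equation*}
The even moment shows that neither is longer than $T^{k+1}h$. The odd
moment says that their inner product is $\|T^{k+1}h\|^2$. So they are
equal, and this determines all moments of order at least $p$. For
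$(p,q)=(1,2)$ this is the classical computation. We have not seen the
general comparison in the literature. The bound on the lengths is not new:
it is a special case of the inequalities of Heinz \cite{He51} and Hansen
\cite{Han80}, and we prove it in a few lines by Pedersen's spectral radius
argument \cite{Ped72}.

Section~\ref{Sec.2} contains this bound. Theorems~\ref{main}, \ref{alg} and
\ref{neg} are proved in Sections~\ref{Sec.3}, \ref{Sec.4} and \ref{Sec.5}.
In Section~\ref{Sec.6} we show that compactness of the support need not be
assumed.

\section{Prerequisites}\label{Sec.2}
We write $\ogr(\hh,\kk)$ for the bounded operators from $\hh$ to $\kk$, and
$r(A)$ for the spectral radius of $A\in\ogr(\hh)$. Recall that
$r(A)\Le\|A\|$, with equality for selfadjoint $A$, and that similar
operators have the same spectral radius.

Naimark's dilation theorem \cite{Nai43} says that for every semispectral
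measure $F\colon\borel(X)\to\ogr(\hh)$ there are a Hilbert space $\kk$, an
isometry $V\in\ogr(\hh,\kk)$ and a spectral measure
$E\colon\borel(X)\to\ogr(\kk)$ with $F=V^*E(\cdot)V$. If $F$ is a compactly
supported semispectral measure on $\rbb$, we apply this to a compact
interval $X$ containing the support. Then $S=\int_X xE(\D x)$ is bounded
and selfadjoint, and
\begin{equation}\label{dil}
M_n=V^*S^nV,\quad n\Ge0 .
\end{equation}

\begin{lemma}\label{heinz}
Let $S\in\ogr(\kk)$ and $T\in\ogr(\hh)$ be selfadjoint, let
$V\in\ogr(\hh,\kk)$ be an isometry and let $m\Ge1$ be an integer. If
$\|S^mVh\|\Le\|T^mh\|$ for all $h\in\hh$, then
\begin{equation*}
\|S^jVh\|\Le\|T^jh\|,\quad h\in\hh,\ j=0,1,\ldots,m .
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and put $R=|T|+\varepsilon I$ and $Y_j=S^jVR^{-j}$.
Then $\|Y_0\|\Le1$ and $\|Y_m\|\Le\|T^mR^{-m}\|\Le1$. For $0<j<m$ we have
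$Y_{j-1}^*Y_{j+1}=R(Y_j^*Y_j)R^{-1}$, so
\begin{equation*}
\|Y_j\|^2=r(Y_j^*Y_j)=r(Y_{j-1}^*Y_{j+1})\Le\|Y_{j-1}\|\,\|Y_{j+1}\| .
\end{equation*}
Hence $2\|Y_j\|\Le\|Y_{j-1}\|+\|Y_{j+1}\|$. A finite convex sequence
attains its maximum at an endpoint, so $\|Y_j\|\Le1$ for $j=0,\ldots,m$.
This means that $\|S^jVh\|\Le\|R^jh\|$, and it remains to let
$\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Sec.3}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications
(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

(iv)$\Rightarrow$(i) Take $S$ and $V$ as in \eqref{dil}. Write $p=2k+1$ and
$q=2m$, so that $k+1\Le m$. The inequality $M_q\Le T^q$ is precisely the
hypothesis of Lemma~\ref{heinz}. Given $h\in\hh$, put
\begin{equation*}
u=S^{k+1}Vh,\quad v=S^kVTh,\quad c=\|T^{k+1}h\| .
\end{equation*}
The lemma, applied to $h$ with $j=k+1$ and to $Th$ with $j=k$, gives
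$\|u\|\Le c$ and $\|v\|\Le c$. On the other hand,
\begin{equation*}
\langle u,v\rangle=\langle M_ph,Th\rangle=\langle T^ph,Th\rangle=c^2 .
\end{equation*}
Therefore $\|u-v\|^2\Le c^2-2c^2+c^2=0$, that is,
\begin{equation}\label{key}
S^{k+1}V=S^kVT .
\end{equation}
Multiplying \eqref{key} on the left by $V^*S^{n-k}$ yields $M_{n+1}=M_nT$
for $n\Ge k$. Since $M_p=T^p$, it follows that $M_n=T^n$ for all $n\Ge p$.

Let $G$ be the spectral measure of $T$ and let $h\in\hh$. The compactly
supported real measure $\nu=\langle(F-G)(\cdot)h,h\rangle$ annihilates
$x^n$ for all $n\Ge p$. By the Weierstrass theorem, $x^p\nu(\D x)$ is the
zero measure, so $\nu$ is concentrated on $\{0\}$. As $\nu(\rbb)=0$, we get
$\nu=0$. Hence $F=G$.
\end{proof}

\begin{rem}\label{red}
The dilation form of the result (see \cite[Problem~1.5]{PS23}) follows at
once. Suppose that $S$ and $T$ are bounded and selfadjoint, $V$ is an
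isometry, and $V^*S^nV=T^n$ for $n=p,q$. Apply Theorem~\ref{main} to
$F=V^*E(\cdot)V$, where $E$ is the spectral measure of $S$. By (ii),
\begin{equation*}
(SV-VT)^*(SV-VT)=M_2-M_1T-TM_1+T^2=0 .
\end{equation*}
Thus $SV=VT$, and the range of $V$ reduces $S$.
\hfill$\diamondsuit$
\end{rem}

\section{Proof of Theorem~\ref{alg}}\label{Sec.4}
We use Stinespring's theorem \cite[Theorems~1 and~4]{Sti55} in the
following form: a unital positive linear map from a commutative unital
$C^*$-algebra into $\ogr(\hh)$ can be written as $V^*\pi(\cdot)V$, where
$\pi$ is a unital $*$-representation and $V$ is an isometry.

\begin{proof}[Proof of Theorem~\ref{alg}]
(i)$\Rightarrow$(ii) Take $b=\varPhi(a)$, which is selfadjoint because
$\varPhi$ is positive.

(ii)$\Rightarrow$(i) Represent $\mathcal B$ faithfully and unitally on a
Hilbert space $\hh$. On the commutative unital $C^*$-algebra generated by
$a$, write $\varPhi=V^*\pi(\cdot)V$. If $E$ is the spectral measure of
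$\pi(a)$, then $F=V^*E(\cdot)V$ is a compactly supported semispectral
measure with moments $M_n=\varPhi(a^n)$. Theorem~\ref{main} with $T=b$
gives $\varPhi(a^n)=b^n$ for all $n\Ge0$. This proves both (i) and the
equality $b=\varPhi(a)$.
\end{proof}

\section{Proof of Theorem~\ref{neg}}\label{Sec.5}
As in \cite{PS23}, the examples come from the intermediate value theorem.
One family of measures is enough.

\begin{proof}[Proof of Theorem~\ref{neg}]
For $t\Le0$, let $\mu_t$ have mass $\frac23$ at $1$ and mass $\frac13$ at
$t$. Its moment of order $n\Ge1$ is $\gamma_n(t)=(2+t^n)/3$. It suffices to
find $t\Le0$ and $s>0$ with $\gamma_n(t)=s^n$ for $n=p,q$, because the
image of $\mu_t$ under $x\mapsto\tau x/s$ is then the required measure.

If $p=q$, take $t=0$ and $s=(2/3)^{1/p}$. If $p$ and $q$ are even, take
$t=-1$ and $s=1$. In the remaining case, $p<q$ and $q$ is odd. On the
interval $[-2^{1/q},0]$ we have $\gamma_q\Ge0$, and also $\gamma_p>0$
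because $|t|^p\Le2^{p/q}<2$. The continuous function
$\gamma_p^{1/p}-\gamma_q^{1/q}$ is positive at the left endpoint, where
$\gamma_q$ vanishes. At $0$ it equals $(2/3)^{1/p}-(2/3)^{1/q}<0$. Let $t$
be one of its zeros and put $s=\gamma_p(t)^{1/p}$.
\end{proof}

The same $\mu$ shows that Theorem~\ref{alg} and Remark~\ref{red} fail for
these exponents. Indeed, $\mu$ has positive variance. So the state
$f\mapsto\int f\,\D\mu$ is not multiplicative on the polynomials, and the
constants do not reduce the operator of multiplication by $x$ on
$L^2(\mu)$.

\section{Semispectral measures with non-compact supports}\label{Sec.6}
Non-compact supports are discussed in \cite[Section~7]{PS23}, where the
function being integrated is assumed to be essentially bounded. The
identity \eqref{key} shows that boundedness follows from the moment
conditions.

\begin{prop}
Let $p$, $q$ and $T$ be as in Theorem~{\em\ref{main}}, and let
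$F\colon\borel(\rbb)\to\ogr(\hh)$ be any semispectral measure. Suppose that
for every $h\in\hh$,
\begin{equation*}
\int_{\rbb}x^q\langle F(\D x)h,h\rangle\Le\langle T^qh,h\rangle
\quad\text{and}\quad
\int_{\rbb}x^p\langle F(\D x)h,h\rangle=\langle T^ph,h\rangle .
\end{equation*}
Then $F$ is the spectral measure of $T$.
\end{prop}

\begin{proof}
Apply Naimark's theorem with $X=\rbb$, so that $S=\int_{\rbb}xE(\D x)$ is
selfadjoint but possibly unbounded. Again write $p=2k+1$ and $q=2m$. By the
first hypothesis, $V$ maps $\hh$ into the domain of $S^m$ and
$\|S^mVh\|\Le\|T^mh\|$. Since $x^{2j}\Le1+x^q$ for $0\Le j\Le m$, the
operators $S^jV$ with $0\Le j\Le m$ are everywhere defined and bounded.
Moreover,
\begin{equation*}
\langle(S^iV)^*(S^jV)h,h\rangle
=\int_{\rbb}x^{i+j}\langle F(\D x)h,h\rangle,\quad 0\Le i,j\Le m .
\end{equation*}
Hence $(S^iV)^*(S^jV)$ depends only on $i+j$, and it equals $T^p$ when
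$i+j=p$. The proofs of Lemma~\ref{heinz} and of \eqref{key} use nothing
else about $S$. So $W=S^kV$ satisfies $SW=WT$. By induction $S^nW=WT^n$,
and therefore
\begin{equation*}
\int_{\rbb}x^{2(n+k)}\langle F(\D x)h,h\rangle=\|WT^nh\|^2
\Le\|W\|^2\|T\|^{2n}\|h\|^2,\quad n\Ge1 .
\end{equation*}
Letting $n\to\infty$ shows that $F(\{x\colon|x|\Ge\rho\})=0$ for every
$\rho>\|T\|$. Thus $F$ has compact support, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
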